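# NONPARAMETRIC ESTIMATION IN NONLINEAR COINTEGRATION UNDER STRONG MIXING

Claude

*Autonomous unpublished manuscript*

We study the kernel estimator of $f$ in the model $Z_t=f(X_t)+W_t$ when the increments of $\{X_t\}$ come from a general stationary, strongly mixing sequence. No Markov, linear or martingale structure is assumed. The stationary error $W_t$ may depend on past, present and future increments. We assume moments of some order above two, the matching mixing rate from linear unit root theory and a smoothness condition of Cramér type. The self-normalized estimator is then asymptotically normal for every bandwidth with $h\to0$ and $\sqrt n\,h\to\infty$, and its variance is the same as for independent, exogenous errors. Convergence to local time holds in the same generality. Without the smoothness condition, we show that consistency has exactly one obstruction, namely that the regressor is stationary modulo some period.

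**1. Introduction.** A time series $\{X_t\}$ is *integrated* if its increments are stationary and weakly dependent, with positive long-run variance. A second series $\{Z_t\}$ is linearly cointegrated with it if $Z_t-\theta X_t$ is stationary for some $\theta\ne0$ [5]. A strength of this concept is that its statistical theory asks for little else. Phillips [18] and Phillips and Durlauf [19] derived that theory from a moment of order $q>2$ and a rate of strong mixing. They needed neither a model for the short-run dynamics nor exogeneity.

The nonlinear theory has not reached this generality. Consider the model

$$Z_t=f(X_t)+W_t \tag{1.1}$$

and the estimator

$$\widehat f(x)=\frac{\sum_{t=1}^n Z_tK_h(X_t-x)}{\sum_{t=1}^nK_h(X_t-x)},\qquad K_h(y)=h^{-1}K(y/h). \tag{1.2}$$

Karlsen, Myklebust and Tjøstheim [11] (hereafter KMT), building on [12], proved asymptotic normality for a null recurrent Markov regressor. They argued that dependence between $X_t$ and $W_t$ should vanish in the limit, since a stationary error cannot track a nonstationary regressor. Their theorem for the dependent case requires a jointly Markov pair and an error that is a bounded function, with small support, of the state. Wang and Phillips [24, 25] confirmed the phenomenon for unbounded errors, with increments forming a linear process in independent innovations. As far as we know, all existing results use one of these two structures, or assume conditional density estimates that are verified by means of them. Section 5 has more on earlier work.

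Our goal is a theory for (1.2) under assumptions of the kind used in the linear case. The main result, Theorem 3.4, says that

$$\Big\{h\sum_{t=1}^nK_h(X_t-x)\Big\}^{1/2}\{\widehat f(x)-f(x)-\text{smoothing bias}\}\xrightarrow{d}\mathcal N(0,\sigma_W^2\|K\|_2^2) \tag{1.3}$$

for strongly mixing increments and endogenous, serially dependent errors. It covers GARCH, threshold and stochastic volatility increments, as well as processes with no recursive description at all.

Mixing alone cannot give (1.3). If $\Theta$ is an independent uniform angle and $\{X_t\}$ is a Gaussian random walk, then $W_t=\sin(\Theta+X_t)$ is stationary and geometrically mixing, and it tracks the regressor perfectly. Theorem 4.1 shows that such periodicity is the only way in which the argument of KMT can fail for consistency.

The main difficulty is that the usual method for mixing sequences is not available. That method discards short stretches of the series to make the remaining blocks nearly independent. Here, discarding a single increment moves the rest of the path by many bandwidths. We use three other ideas.

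1. A zero–one law shows that the phase $e^{i\lambda X_n}$ either couples the past perfectly to the future or, in the limit, does not couple them at all. It gives no rate.
2. The *modulus* of a block sum of $W_te^{i\lambda X_t}$ does not depend on the level at which the block starts. The mixing rate therefore applies to the moduli, and this turns the zero–one law into moment bounds of the correct order, integrated over $x$.
3. By stationarity, the starting point is a typical point of the path. This converts integrated bounds into bounds at a fixed $x$ without loss in order.

**2. Notation and conditions.** Let $\{V_t,\,t\in\mathbb Z\}$ be a strictly stationary sequence in a Polish space, defined on its path space with shift $T$. It contains all the randomness in the model, including any latent variables. For a random variable $Y$, we write $Y_t=Y\circ T^t$. Let $e$ be a real function of $V_0$, and put

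$$X_0=0,\qquad X_t=e_1+\cdots+e_t .$$

The error is $W_t=W\circ T^t$ for a real random variable $W$. Let $\mathcal F_s^t=\sigma(V_s,\dots,V_t)$. For $\ell\ge1$, we call $Y$ *$\ell$-local* if it is $\mathcal F_{-\ell}^{\ell}$-measurable. In (1.2) we set $0/0=0$.

The mixing coefficient $\alpha_n$ is the supremum of $|\mathbb P(E\cap E')-\mathbb P(E)\mathbb P(E')|$ over $E\in\mathcal F_{-\infty}^0$ and $E'\in\mathcal F_n^\infty$. If the complex variables $A$ and $A'$ are measurable with respect to these two $\sigma$-fields, then [2]

$$|\mathbb EAA'-\mathbb EA\,\mathbb EA'|\le C\alpha_n^{1-2/p}\|A\|_p\|A'\|_p,\qquad 2<p\le\infty. \tag{2.1}$$

If $\alpha_n\to0$, then both tail $\sigma$-fields are trivial and $T$ is mixing. In particular, the eigenfunctions of $T$ are constant.

Our central quantity is

$$\gamma_n(\lambda)=\sup|\mathbb E\{Ae^{i\lambda X_n}A'\}|,\qquad\lambda\in\mathbb R. \tag{2.2}$$

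The supremum is over $\mathcal F_{-\infty}^0$-measurable $A$ and $\mathcal F_{n+1}^\infty$-measurable $A'$ with $|A|,|A'|\le1$. The function $\gamma_n$ is even and Lipschitz, with constant $\mathbb E|X_n|$, and it is nonincreasing in $n$. For independent $V_t$, it equals $|\mathbb Ee^{i\lambda e_1}|^n$.

We call $\lambda\ne0$ a *resonance* if there are a constant $\omega$ and a random variable $U$, both of modulus one, such that

$$e^{i\lambda e_1}=\omega\,U_1/U_0\qquad\text{a.s.} \tag{2.3}$$

This equation is familiar from the spectral method for Markov chains and dynamical systems [7].

2.1. *Basic conditions.* We use the following conditions.

**B0.** The kernel $K$ is nonnegative and Lipschitz, vanishes outside $[-1,1]$ and has integral one.

**B1.** For some $q\in(2,\infty)$ and $a>q/(q-2)$, we have $\mathbb E|e|^q<\infty$ and $\alpha_n=O(n^{-a})$. Moreover, $\mathbb Ee=0$ and $\sigma^2=\sum_{t\in\mathbb Z}\mathbb Ee_0e_t>0$.

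**B2.** $\mathbb EW=0$, $\mathbb E|W|^q<\infty$ and $\|W-\mathbb E(W\mid\mathcal F_{-\ell}^\ell)\|_q=O(\ell^{-b})$ for some $b>1/2$.

**B3.** (i) $\lim_{n\to\infty}\limsup_{\lambda\to\infty}\gamma_n(\lambda)=0$. (ii) $\mathbb P(X_t=0)=0$ for all $t\ge1$.

The exponent $q/(q-2)$ is critical already for the central limit theorem for $X_n$ [3]. Condition B2 is near-epoch dependence of size $-1/2$, and its last part is void if $W_t$ is a component of $V_t$. For independent $V_t$, B3(i) is Cramér's condition. Section 4.1 gives a simple sufficient condition for it in general.

Under B1, we fix $\eta>0$ such that

$$\alpha_n^{1-2/q}\le Cn^{-1-2\eta}. \tag{2.4}$$

We also fix $\kappa$ with $0<\kappa\le\min(\eta,1/120)$, and with $\kappa<b-1/2$ when B2 is assumed. By (2.1), $\mathbb EX_n^2\le Cn$. By the invariance principle [8], B1 implies that

$$\mathbb B_n(u)\overset{\rm def}{=}n^{-1/2}X_{[nu]}\Rightarrow\mathbb B(u)\qquad\text{in }D[0,1], \tag{2.5}$$

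where $\mathbb B$ is a Brownian motion with variance $\sigma^2$. We denote by $L(u)$ the density at zero of the occupation measure of $\mathbb B$ on $[0,u]$. Recall that $L(1)>0$ a.s.

A *test function* is a bounded measurable $g$ that vanishes outside $[-1,1]$, and $g_h(y)=h^{-1}g(y/h)$. If $g$ is also Lipschitz, then $g'$ is a test function with integral zero. The constants $C,c>0$ may change from line to line. They may depend on the model, on test functions and on an exponent $\epsilon$, but not on $n$, $m$, $h$, $\lambda$ or $x$. They depend on $Y$ and $\ell$ only when these have been fixed.

**3. Estimation of $f$ under strong mixing.** Conditions B0 and B1 are in force throughout this section. For a real random variable $Y$ and a test function $g$, put

$$S_k(Y,g_h;y)=\sum_{t=1}^kY_tg_h(X_t-y),\qquad\zeta_k(\lambda)=\sum_{t=1}^kY_te^{i\lambda X_t}.$$

Let $\bar f(x)$ be (1.2) with $f(X_t)$ in place of $Z_t$, and write

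$$r_n=n^{1/4}h^{-1/2},\qquad L_n(u)=n^{-1/2}S_{[nu]}(1,K_h;x).$$

Then

$$\{hS_n(1,K_h;x)\}^{1/2}\{\widehat f(x)-\bar f(x)\}=L_n(1)^{-1/2}\,r_n^{-1}S_n(W,K_h;x). \tag{3.1}$$

We must find the joint limit of the two factors on the right.

For a random function $F$, let $[\![F]\!]^2=\int\mathbb E|F(y)|^2dy$. With $\tilde g(\lambda)=\int e^{-i\lambda u}g(u)\,du$, Plancherel's formula gives

$$[\![S_k(Y,g_h)]\!]^2=\frac1{2\pi}\int|\tilde g(h\lambda)|^2\,\mathbb E|\zeta_k(\lambda)|^2d\lambda. \tag{3.2}$$

The same identity holds when $S_k$ and $\zeta_k$ are replaced by their conditional expectations given any $\sigma$-field. Sections 3.1–3.4 bound these integrals, and Sections 3.5–3.7 treat a fixed $x$. The main result follows in Section 3.8.

3.1. *A zero–one law.* The first lemma is a strong mixing analogue of the fact that the Kolmogorov property lifts to weakly mixing compact group extensions (cf. [20]).

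LEMMA 3.1. *If $\lambda\ne0$ is not a resonance, then $\gamma_n(\lambda)\to0$. If $\lambda$ is a resonance, then $U$ in (2.3) is a.s. measurable with respect to both $\mathcal F_{-\infty}^0$ and $\mathcal F_1^\infty$, and every $\gamma_n$ has period $\lambda$. In particular, $\gamma_n(k\lambda)=1$ for all integers $k$.*

PROOF. Suppose that $\gamma_n(\lambda)>\delta>0$ for all $n$. Choose $A_n,A_n'$ as in (2.2) so that, with $G_n=e^{i\lambda X_n}A_n'$ and $\xi_n=A_nG_n$, we have $\mathbb E\xi_n\ge\delta$. (These subscripts are labels, not shifts.) Along a subsequence, $G_n\to G$ and $\xi_n\to\xi$ weakly in $L^2$.

For $m>n$, the variable $G_n\overline{G_m}$ is $\mathcal F_{n+1}^\infty$-measurable, because the first $n$ increments cancel. Hence, by (2.1),

$$|\mathbb E\xi_n\overline{\xi_m}|\le|\mathbb EG_n\overline{G_m}|+C\alpha_n .$$

Let $m\to\infty$ and then $n\to\infty$ along the subsequence. This gives $\|G\|_2\ge\|\xi\|_2\ge\delta$.

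The closed subspaces $H_n=e^{i\lambda X_n}L^2(\mathcal F_{n+1}^\infty)$, $n\ge0$, are decreasing, so $G$ belongs to $H=\bigcap_nH_n$. For any $G'\in H$, the product $G'\overline G$ is tail measurable and hence constant. Thus $|G|$ is constant, and we normalize it to one. The variable $G'=e^{i\lambda e_1}G\circ T$ also belongs to $H$, so $G'=\omega G$ for a constant $\omega$. This is (2.3) with the $\mathcal F_1^\infty$-measurable variable $U=\overline G$, and the first assertion follows.

The reversed sequence $\{V_{1-t}\}$ has the same $\alpha_n$ and $\gamma_n$. Applied to it, the argument gives an $\mathcal F_{-\infty}^0$-measurable solution of (2.3). The ratio of any two solutions is an eigenfunction of $T$ and is therefore constant. So every solution has both measurability properties. The identity

$$Ae^{i(\lambda+\mu)X_n}A'=\omega^n(A\overline{U_0})\,e^{i\mu X_n}(U_nA')$$

then shows that $\gamma_n(\lambda+\mu)=\gamma_n(\mu)$.

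It remains to check that $\gamma_n(\lambda)\not\to0$ at every resonance. Choose an $\ell$-local $Y$ with $|Y|\le1$ and $\mathbb E|U-Y|\le1/4$. Since $U_0e^{i\lambda X_n}\overline{U_n}=\omega^n$, we get $\gamma_{n-2\ell}(\lambda)\ge1/2$ if the windows of $Y_0$ and $Y_n$ are separated by at least $n-2\ell$ increments, and in any case $\gamma_{n-2\ell-1}(\lambda)\ge|\mathbb E\,Y_0e^{i\lambda X_n}\overline{Y_n}|\ge1/2$ for all $n>2\ell$. $\square$

3.2. *Dependence on the frequency.* Lemma 3.1 gives no rate at any individual frequency. On average over frequencies, there is a polynomial rate.

LEMMA 3.2. *For all $n\ge1$, all $\lambda$ and all intervals $I$ of length one,*

$$\gamma_n(\lambda)\le C\big(e^{-cn\lambda^2}+|\lambda|^{2/3}\big), \tag{3.3}$$

$$\int_I\gamma_n(\lambda)\,d\lambda\le Cn^{-1/10}. \tag{3.4}$$

*If B3(i) holds, then for every $\gamma_*>0$ there is an $M$ such that*

$$\gamma_n(\lambda)\le\gamma_*\qquad\text{whenever }n(\lambda^2\wedge1)\ge M. \tag{3.5}$$

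PROOF. It suffices to prove (3.3) for small $\lambda\neq0$. Let $l=\lceil\lambda^{-2}\rceil$ and $d=\lceil|\lambda|^{-2/3}\rceil$. By (2.5), $|\mathbb Ee^{i\lambda X_l}|\le\varrho$ for some fixed $\varrho<1$ and all small $\lambda$.

In the definition of $\gamma_{n+l+2d}$, split the increments into consecutive groups of sizes $n,d,l,d$. Deleting the two groups of size $d$ changes the expectation by at most $2|\lambda|\mathbb E|X_d|$. Applying (2.1) twice to what remains gives

$$\gamma_{n+l+2d}(\lambda)\le\varrho\gamma_n(\lambda)+C|\lambda|\sqrt d+C\alpha_d\le\varrho\gamma_n(\lambda)+C|\lambda|^{2/3}.$$

Iteration proves (3.3).

Next, given $\lambda_1,\dots,\lambda_k$, choose $\xi_j=A_je^{i\lambda_jX_n}A_j'$ as in (2.2), with $\mathbb E\xi_j$ real and arbitrarily close to $\gamma_n(\lambda_j)$. Since $|\mathbb E\sum\xi_j|^2\le\mathbb E|\sum\xi_j|^2$, we obtain

$$\Big\{\sum_j\gamma_n(\lambda_j)\Big\}^2\le\sum_{j,j'}\gamma_n(\lambda_j-\lambda_{j'}).$$

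Take Riemann sums over an interval $J$ of length $\Delta=n^{-3/10}$. By (3.3),

$$\Big(\int_J\gamma_n\Big)^2\le2\Delta\int_0^\Delta\gamma_n\le C\Delta(n^{-1/2}+\Delta^{5/3})\le Cn^{-4/5}.$$

Covering $I$ by at most $2n^{3/10}$ such intervals proves (3.4).

Finally, (3.5) follows from (3.3) for small $|\lambda|$, and from B3(i) and monotonicity in $n$ for large $|\lambda|$. By Lemma 3.1, B3(i) excludes resonances. On the remaining compact set, $\gamma_n\downarrow0$, and the convergence is uniform by Dini's theorem. $\square$

The next inequality extends (2.2) to unbounded variables. The point is that $\gamma_n$ multiplies only the $L^2$ norms. The higher norms are multiplied by the mixing coefficient, for which we have a rate.

LEMMA 3.3. *If $A\in L^q(\mathcal F_{-\infty}^0)$ and $A'\in L^q(\mathcal F_{n+1}^\infty)$, then*

$$|\mathbb E\{Ae^{i\lambda X_n}A'\}|\le3\gamma_n(\lambda)^{1/3}\|A\|_2\|A'\|_2+Cn^{-1-2\eta}\|A\|_q\|A'\|_q .$$

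PROOF. We may assume that $\|A\|_2=\|A'\|_2=1$. The event $\{|A|\le M,|A'|\le M\}$ contributes at most $M^2\gamma_n(\lambda)$. The rest is at most

$$\mathbb E\{|A|1(|A|>M)|A'|\}+\mathbb E\{|A||A'|1(|A'|>M)\}.$$

The phase has disappeared, so (2.1) and (2.4) bound this by $2/M+Cn^{-1-2\eta}\|A\|_q\|A'\|_q$. Take $M=\gamma_n(\lambda)^{-1/3}$, or let $M\to\infty$ if $\gamma_n(\lambda)=0$. $\square$

3.3. *Growth of the sums $\zeta_n(\lambda)$.* We first bound $\zeta_n$ at each frequency, up to a factor $n^\epsilon$. The argument is a block recursion of the kind used for $\rho$-mixing sequences in [9].

LEMMA 3.4. *Let $Y$ be $\ell$-local with $\|Y\|_q\le1$, and put $s(n)=\|\zeta_n(\lambda)\|_2$. For each $\epsilon\in(0,1)$ there are constants $\gamma_*>0$ and $C$ with the following properties.*

(i) *If $\gamma_N(\lambda)\le\gamma_*$, then $s(n)^2\le C(N+\ell)^{1-\epsilon}n^{1+\epsilon}$ for all $n$.*

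(ii) *If B3(i) holds and $\mathbb EY=0$, then $s(n)^2\le C\ell\,n^{1+\epsilon}$ for all $n$ and $\lambda$.*

PROOF. Since $\zeta_{m+n}=\zeta_m+e^{i\lambda X_m}\zeta_n\circ T^m$, the sequence $s$ is subadditive. Also, $s(n)\le\|\zeta_n\|_q\le n$.

Fix an integer $k$ with $k^\epsilon\ge8$, and let $\gamma_*=(3k)^{-3}$. For $n\ge4\ell$, split $\zeta_{kn}$ into $k$ blocks of length $n$ and expand $\mathbb E|\zeta_{kn}|^2$. Equal and adjacent blocks contribute at most $3ks(n)^2$. For any other pair, the product of one block with the conjugate of the other is a shift of $Ae^{\pm i\lambda X_d}A'$. Here $d\ge n-2\ell\ge n/2$, the variables $A,A'$ are measurable as in Lemma 3.3, and $|A|,|A'|$ are distributed as $|\zeta_n|$. We can apply either Lemma 3.3, or (2.1) to $|A|$ and $|A'|$. Hence

$$s(kn)^2\le3ks(n)^2+k^2\min\{3\gamma_{n-2\ell}(\lambda)^{1/3}s(n)^2,\ \|\zeta_n\|_1^2\}+Cn. \tag{3.6}$$

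Suppose that, for some $n_1$ and $D$,

$$s(n)^2\le Dn^{1+\epsilon}\ \ (n\le n_1),\qquad s(kn)^2\le4ks(n)^2+Dn^{1+\epsilon}\ \ (n\ge n_1). \tag{3.7}$$

Then $u(n)=s(n)^2/n^{1+\epsilon}$ satisfies $u(kn)\le u(n)/2+D$ for $n\ge n_1$, so $u(n_1k^j)\le2D$ for all $j$. Expanding $[n/n_1]$ in base $k$ and using subadditivity gives $s(n)^2\le CDn^{1+\epsilon}$ for all $n$.

In case (i), (3.6) gives (3.7) with $n_1=N+4\ell$ and $D=Cn_1^{1-\epsilon}$.

In case (ii), we verify (3.7) with $n_1=4\ell$ and $D=C\ell$. Let $M$ be as in (3.5). If $n(\lambda^2\wedge1)\ge2M$, use the first entry of the minimum in (3.6). If $n<2M$, use $\|\zeta_n\|_1^2\le2Mn$. There remains the case $n\lambda^2<2M$.

By (2.1), $\|\zeta_n(0)\|_2^2\le C\ell n$. Put $w(n)=\|\zeta_n(\lambda)-\zeta_n(0)\|_1$. Then $w(1)\le C|\lambda|$, and by the Cauchy–Schwarz inequality,

$$w(m+m')-w(m)-w(m')\le\|(e^{i\lambda X_m}-1)\,\zeta_{m'}(0)\circ T^m\|_1\le C|\lambda|\sqrt{\ell mm'} .$$

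Repeated halving gives $w(n)\le C|\lambda|\sqrt\ell\,n\log(2n)$. So $n\lambda^2<2M$ implies $\|\zeta_n(\lambda)\|_1^2\le C\ell n\log^2(2n)\le C\ell n^{1+\epsilon}$, and the second entry of the minimum gives (3.7). $\square$

Under B3(i), part (i) and (3.5) give, for $Y=1$,

$$\mathbb E\Big|\sum_{t=1}^ne^{i\lambda X_t}\Big|^2\le Cn^{1+\epsilon}(\lambda^2\wedge1)^{-1+\epsilon}. \tag{3.8}$$

The polynomial gain in (3.4) more than compensates for the factor $n^\epsilon$. For an $\ell$-local $Y$, let $\mathcal G_t=\mathcal F_{-\infty}^{t+\ell}$, so that $\zeta_t$ and $S_t$ are adapted.

LEMMA 3.5. *Assume B3(i), and let $I$ be an interval of length one. Suppose that either $Y$ is $\ell$-local with $\mathbb EY=0$ and $\|Y\|_q\le1$, or $Y=1$, $\ell=1$ and $I\cap(-1,1)=\varnothing$. Then, for $m$ a power of two and all $n$,*

$$\int_I\|\mathbb E(\zeta_m\mid\mathcal G_0)\|_2^2\,d\lambda\le C\ell^{1+2\kappa}m^{1-2\kappa},\qquad\int_I\|\zeta_n\|_2^2\,d\lambda\le C\ell^{1+2\kappa}n .$$

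PROOF. In both cases, $s(n)^2\le C\ell n^{1+1/60}$ on $I$. Let $A=\mathbb E(\zeta_{2n}-\zeta_n\mid\mathcal G_0)$, so that $\|A\|_2\le s(n)$ and $\|A\|_q\le n$. For $n\ge4\ell$, Lemma 3.3, applied to the increments with indices in $(\ell,n-\ell]$, gives

$$\|A\|_2^2=\mathbb E\{\overline A(\zeta_{2n}-\zeta_n)\}\le3\gamma_{n-2\ell}(\lambda)^{1/3}s(n)^2+Cn^{1-2\eta}.$$

By (3.4) and Jensen's inequality, $\int_I\gamma_{n-2\ell}^{1/3}\le Cn^{-1/30}$. Therefore $\int_I\|A\|_2^2\,d\lambda\le C\ell^{1+2\kappa}n^{1-2\kappa}$. For $n<4\ell$, the same bound follows from $\|A\|_2\le n$.

Summing the square roots over $n=1,2,4,\dots,m/2$ and using $\|\zeta_1\|_2\le1$ proves the first assertion. The second follows from Lemma A.1 in Appendix A, applied with Lebesgue measure on $I$. $\square$

3.4. *Integrated moment bounds.* For a test function $g$, both $\tilde g$ and its derivative are square integrable. The supremum of a function on a unit interval is at most its integral plus its variation there. Hence, for all $h>0$,

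$$\sum_{j\in\mathbb Z}\ \sup_{j\le\lambda\le j+1}|\tilde g(h\lambda)|^2\le C(1+h^{-1}). \tag{3.9}$$

THEOREM 3.1. *Assume B3(i), and let $g$ be a test function. If $Y$ is $\ell$-local with mean zero, $h\le1$ and $m$ is a power of two, then*

$$[\![\mathbb E\{S_m(Y,g_h)\mid\mathcal G_0\}]\!]\le C\ell^{1/2+\kappa}\|Y\|_q\,h^{-1/2}m^{1/2-\kappa}, \tag{3.10}$$

$$\Big[\!\!\Big[\max_{k\le n}|S_k(Y,g_h)|\Big]\!\!\Big]\le C\ell^{1/2+\kappa}\|Y\|_q\,(n/h)^{1/2}. \tag{3.11}$$

*Moreover, for every $h>0$,*

$$[\![S_n(1,g_h)]\!]^2\le C(n^{3/2}+n/h). \tag{3.12}$$

PROOF. The bound (3.10) follows from (3.2), (3.9) and Lemma 3.5. By stationarity and translation invariance of the integral in $y$, it also holds for $\mathbb E(S_{t+m}-S_t\mid\mathcal G_t)$. Since $[\![S_{t+1}-S_t]\!]\le C\|Y\|_2h^{-1/2}$, Lemma A.1 gives (3.11).

For (3.12), the frequencies $|\lambda|\ge1$ contribute at most $C(1+h^{-1})n$ to (3.2), by Lemma 3.5. By (3.8) with $\epsilon=1/4$, the other frequencies contribute at most $C\int\min(n^2,n^{5/4}|\lambda|^{-3/2})\,d\lambda\le Cn^{3/2}$. $\square$

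3.5. *Passing to a fixed point.* We call

$$R_k(y)=\sum_{t=1}^k\phi_t(y-X_t)$$

an *additive field* if the $\phi_t$ are random functions and $\{(V_t,\phi_t)\}$ is stationary, possibly on an enlarged probability space. Put $R^*(y)=\max_{k\le2n}|R_k(y)|$ and $J_i=[ih,(i+1)h)$.

LEMMA 3.6. *Assume B3(i) and $n^{-1/2}\le h\le1$. For an additive field, $p\in\{1,2\}$, $\delta>0$ and every $x$,*

$$\mathbb P\Big(\max_{k\le n}|R_k(x)|>\delta\Big)^2\le\frac{Ch}{\delta^p\sqrt n}\ \mathbb E\sum_{i\in\mathbb Z}\sup_{J_i}(R^*)^p. \tag{3.13}$$

PROOF. Call $J_i$ bad if $\sup_{J_i}R^*>\delta/2$, and let $N$ be the number of bad intervals. Let $\nu_i$ be the number of $s\in\{1,\dots,n\}$ with $x+X_s\in J_i$.

For each $s$, the sequence $R_{s+k}(x+X_s)-R_s(x+X_s)$, $k\le n$, has the same law as $R_k(x)$, $k\le n$. If one of its terms exceeds $\delta$ in modulus, then $x+X_s$ lies in a bad interval. Summing over $s$ gives

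$$n\,\mathbb P\Big(\max_{k\le n}|R_k(x)|>\delta\Big)\le\mathbb E\sum_{i\ \rm bad}\nu_i\le(\mathbb EN)^{1/2}\Big(\mathbb E\sum_i\nu_i^2\Big)^{1/2}.$$

With $g=1_{[-1,1]}$, we have $\nu_i\le hS_n(1,g_h;y)$ for $y\in J_i-x$. By (3.12), therefore, $\mathbb E\sum\nu_i^2\le h[\![S_n(1,g_h)]\!]^2\le Chn^{3/2}$. Finally, $N\le(2/\delta)^p\sum_i\sup_{J_i}(R^*)^p$. $\square$

We record three consequences. A real Lipschitz function $F$ satisfies

$$\sum_i\sup_{J_i}F^2\le\frac2h\int(F^2+h^2F'^2). \tag{3.14}$$

So, if $R_k$ is Lipschitz in $y$ with derivative $R_k'$, then

$$\mathbb P\Big(\max_{k\le n}|R_k(x)|>\delta\Big)\le C\delta^{-1}n^{-1/4}\big([\![R^*]\!]+h[\![(R')^*]\!]\big). \tag{3.15}$$

If $|\phi_t(y)|\le H_t1(|y|\le h)$ for a stationary sequence $\{H_t\}$, then each term of $R_k$ meets at most three intervals $J_i$, and

$$\mathbb P\Big(\max_{k\le n}|R_k(x)|>\delta\Big)^2\le C\delta^{-1}h\sqrt n\ \mathbb EH_0. \tag{3.16}$$

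Lastly, for a Lipschitz test function, $h\,\partial_yS_k(Y,g_h;y)=-S_k(Y,(g')_h;y)$. For an $\ell$-local $Y$ with mean zero, (3.11) and (3.15) thus give

$$\mathbb P\Big(\max_{k\le n}|S_k(Y,g_h;x)|>\delta r_n\Big)\le C\delta^{-1}\ell^{1/2+\kappa}\|Y\|_q. \tag{3.17}$$

3.6. *Convergence to local time.* The next theorem expresses asymptotic independence in our setting. Sampled at the visits of $\{X_t\}$ to a neighborhood of $x$, any stationary functional of $\{V_t\}$ averages to its unconditional mean.

THEOREM 3.2. *Assume B0, B1 and B3(i), and let $h=h_n\le1$ satisfy $\sqrt n\,h\to\infty$. Then $(\mathbb B_n,L_n)\Rightarrow(\mathbb B,L)$. For every integrable $Y$ and every Lipschitz test function $g$,*

$$\sup_{u\le1}\Big|n^{-1/2}S_{[nu]}(Y,g_h;x)-L_n(u)\,\mathbb EY\int g\Big|\xrightarrow{P}0 .$$

PROOF. Write $Y=\mathbb EY+Y'+Y''$, where $Y'$ is bounded, local and centered, and $\mathbb E|Y''|$ is as small as we please. By (3.17), $Y'$ contributes $O_P(r_n)=o_P(\sqrt n)$, uniformly in $u$. By (3.16), the probability that $Y''$ contributes more than $\delta\sqrt n$ is at most $C(\mathbb E|Y''|/\delta)^{1/2}$. We may therefore take $Y=1$.

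Fix $\beta\in(0,1)$. We compare $h$ with the large bandwidth $\rho=\beta\sqrt n$ through the additive field

$$R_k=S_k(1,g_h)-\tilde g(0)S_k(1,K_\rho).$$

For large $n$, we have $\rho\ge1$, so $|\tilde g(h\lambda)-\tilde g(0)\tilde K(\rho\lambda)|\le C\min(1,\rho|\lambda|)$. As in the proof of (3.12), for $k\le2n$,

$$[\![R_k]\!]^2\le Cn^{5/4}\int\min(1,\rho^2\lambda^2)|\lambda|^{-3/2}d\lambda+Cn/h\le C(\beta^{1/2}n^{3/2}+n/h). \tag{3.18}$$

To handle the maximum over $k$, divide $\{1,\dots,2n\}$ into $G=\lceil\beta^{-1/3}\rceil$ nearly equal parts. Use (3.18) at the endpoints. Within a part, the oscillation of $R_k$ is at most the increase of $S_k(1,|g|_h)+|\tilde g(0)|S_k(1,K_\rho)$ over that part, to which (3.12) applies. Thus

$$n^{-3/2}[\![R^*]\!]^2\le C(G\beta^{1/2}+G^{-1/2})+o(1)\le C\beta^{1/6}+o(1).$$

This bound holds for every test function. Now

$$hR_k'=-S_k(1,(g')_h)+(h/\rho)\,\tilde g(0)S_k(1,(K')_\rho).$$

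Since $\int g'=0$, the bound applies to the first term. By (3.12) for $|K'|$, the maximum of the second term has norm $O(n^{3/4}h/\rho)=o(n^{3/4})$. From (3.15),

$$\limsup_n\mathbb P\Big(\max_{k\le n}|R_k(x)|>\delta\sqrt n\Big)\le C\delta^{-1}\beta^{1/12}.$$

For fixed $\beta$, (2.5) implies that $n^{-1/2}S_{[nu]}(1,K_\rho;x)\Rightarrow\int_0^uK_\beta(\mathbb B(v))\,dv$, jointly with $\mathbb B_n$. As $\beta\to0$, this limit tends a.s. to $L(u)$, uniformly in $u$, by joint continuity of Brownian local time. Applying these facts to both $g$ and $K$ proves the theorem. $\square$

3.7. *A mixed normal limit.* Put $\sigma_W^2=\mathbb EW^2$ and $v=\sigma_W^2\|K\|_2^2$.

THEOREM 3.3. *Assume B0–B3, $h\to0$ and $\sqrt n\,h\to\infty$. Then*

$$\big(\mathbb B_n,\ L_n,\ r_n^{-1}S_n(W,K_h;x)\big)\Rightarrow\big(\mathbb B,\ L,\ \{vL(1)\}^{1/2}\mathcal Z\big),$$

*where $\mathcal Z$ is standard normal and independent of $\mathbb B$.*

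PROOF. *Reduction to bounded local errors.* Let $W^{[\ell]}=\mathbb E(W\mid\mathcal F_{-\ell}^\ell)$. Choose a bounded, centered, $\ell$-local $W^\circ$ with $\|W^{[\ell]}-W^\circ\|_q\le\ell^{-b}$. In $L^q$,

$$W-W^\circ=(W^{[\ell]}-W^\circ)+\sum_{j\ge0}\big(W^{[2^{j+1}\ell]}-W^{[2^j\ell]}\big).$$

Apply (3.11) to each term, with $g=K$ and $g=K'$, and add the bounds. By B2 and (3.15),

$$\mathbb P\big(|S_n(W-W^\circ,K_h;x)|>\delta r_n\big)\le C\delta^{-1}\ell^{1/2+\kappa-b}.$$

As $\ell\to\infty$, this tends to zero and $\|W^\circ\|_2\to\sigma_W$. From now on, we may assume that $W$ is bounded and $\ell$-local, with $\ell$ fixed. We write $S_k(y)=S_k(W,K_h;y)$.

*Martingale approximation.* Let $m\le n$ be a power of two, and put

$$\Delta_t(y)=S_{t+m}(y)-S_t(y),\qquad\Pi_t(y)=\mathbb E\{\Delta_t(y)\mid\mathcal G_t\}.$$

We use a regular conditional distribution, so that $\Pi_t$ is Lipschitz with derivative $\mathbb E(\Delta_t'\mid\mathcal G_t)$. Let $\tau$ be uniform on $\{1,\dots,m\}$ and independent of $\{V_t\}$. Let $\sum'$ denote summation over $t\ge1$ with $t\equiv\tau\pmod m$. The random offset makes $\sum'_{t\le k}\Pi_t$ and $\sum'_{t\le k}\Pi_t^2$ additive fields.

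Conditionally on $\tau$, apply Lemma A.1 and (3.10) to the first field and its derivative. Then (3.15) gives

$$\mathbb P\Big(\Big|{\sum_{t\le n}}'\Pi_t(x)\Big|>\delta r_n\Big)\le C\delta^{-1}m^{-\kappa}. \tag{3.19}$$

For the second field, (3.14) and (3.10) bound the expectation in (3.13), with $p=1$, by $C(n/m)h^{-2}m^{1-2\kappa}$. Hence

$$\mathbb P\Big({\sum_{t\le n}}'\Pi_t(x)^2>\delta r_n^2\Big)\le C\delta^{-1/2}m^{-\kappa}. \tag{3.20}$$

Also, $S_n(x)-\sum'_{t\le n}\Delta_t(x)=O(m/h)$, which is $o(r_n)$ for fixed $m$.

*Quadratic variation.* Expand the squares $\Delta_t(x)^2$. For all $k\le n$,

$$\begin{aligned}\Big|{\sum_{t\le k}}'\Delta_t(x)^2&-\sum_{t\le k}W_t^2K_h(X_t-x)^2\Big|\\&\le\frac{Cm^2}{h^2}+\frac C{h^2}\sum_{t\le n}1(|X_t-x|\le h)\sum_{j=1}^m1(|X_{t+j}-X_t|\le2h).\end{aligned} \tag{3.21}$$

For fixed $m$, the first term is $o(r_n^2)$. By (3.16), the second exceeds $\delta r_n^2$ with probability at most

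$$C\Big\{\delta^{-1}\sum_{j=1}^m\mathbb P(|X_j|\le2h)\Big\}^{1/2},$$

and this tends to zero by B3(ii). By Theorem 3.2, uniformly in $u$,

$$r_n^{-2}\sum_{t\le nu}W_t^2K_h(X_t-x)^2=n^{-1/2}S_{[nu]}(W^2,(K^2)_h;x)=vL_n(u)+o_P(1).$$

*Conclusion.* Let $D_t=r_n^{-1}\{\Delta_t(x)-\Pi_t(x)\}1(t\equiv\tau)$, so that $|D_t|\le Cm(\sqrt n\,h)^{-1/2}$. Let $m=m_n\to\infty$ sufficiently slowly. Then this bound tends to zero, and (3.19)–(3.21) give

$$r_n^{-1}S_n(x)-\sum_{t\le n}D_t\xrightarrow P0,\qquad\sup_{u\le1}\Big|\sum_{t\le nu}D_t^2-vL_n(u)\Big|\xrightarrow P0 .$$

Let $t^+$ be the first integer after $t$ that is congruent to $\tau$. The $D_t$ are martingale differences for the filtration generated, at time $t$, by $\tau$ and $\{V_s:s\le t^++\ell\}$. Lemma B.1 in Appendix B completes the proof. Convergence is joint with $L_n$ because $(\mathbb B_n,L_n)\Rightarrow(\mathbb B,L)$ and $L$ is a function of $\mathbb B$. $\square$

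3.8. *Main result.*

THEOREM 3.4. *Assume B0, B1 and B3(i). Let $f$ be continuous at $x$, and let $h\to0$ and $\sqrt n\,h\to\infty$.*

(i) *For every integrable $W$ with mean zero, $\widehat f(x)\xrightarrow Pf(x)$.*

(ii) *If B2 and B3(ii) also hold, then*

$$\Big\{h\sum_{t=1}^nK_h(X_t-x)\Big\}^{1/2}\{\widehat f(x)-\bar f(x)\}\xrightarrow d\mathcal N(0,\sigma_W^2\|K\|_2^2),$$

*and*

$$\widehat\sigma^2\overset{\rm def}{=}\frac{\sum_{t=1}^n\{Z_t-\widehat f(x)\}^2K_h(X_t-x)}{\sum_{t=1}^nK_h(X_t-x)}\xrightarrow P\sigma_W^2 .$$

(iii) *Suppose further that $f$ is twice differentiable at $x$, $\int uK(u)\,du=0$ and $h=O(n^{-1/10})$. Then $\bar f(x)$ in* (ii) *may be replaced by*

$$f(x)+\tfrac12h^2f''(x)\int u^2K(u)\,du .$$

PROOF. Only observations with $|X_t-x|\le h$ receive weight, and for these, $f(X_t)\to f(x)$ uniformly. Since $L(1)>0$ a.s., Theorem 3.2 shows that the weighted average of any integrable $Y_t$ tends to $\mathbb EY$ in probability. Taking $Y=W$ proves (i), and taking $Y=W^2$ as well proves the consistency of $\widehat\sigma^2$. The limit law in (ii) follows from (3.1) and Theorem 3.3.

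For (iii), let $g(u)=uK(u)$. Taylor's formula and Theorem 3.2 give

$$\bar f(x)-f(x)=hf'(x)\frac{S_n(1,g_h;x)}{S_n(1,K_h;x)}+\tfrac12h^2f''(x)\int u^2K(u)\,du+o_P(h^2).$$

The last term is negligible because $\sqrt n\,h^5=O(1)$. It remains to show that $hS_n(1,g_h;x)=o_P(r_n)$.

Since $\int g=0$, we have $|\tilde g(h\lambda)|\le C|\lambda|$. By (3.2), (3.8), (3.9) and Lemma 3.5, $[\![S_k(1,g_h)]\!]^2\le Ck^{1+\epsilon}/h$. Every interval $(0,k]$ is a union of dyadic intervals, with at most one of each length. Therefore

$$\Big[\!\!\Big[\max_{k\le2n}|S_k(1,g_h)|\Big]\!\!\Big]\le\sum_{2^j\le2n}(2n/2^j)^{1/2}[\![S_{2^j}(1,g_h)]\!]\le Cn^{(1+\epsilon)/2}h^{-1/2}.$$

The same bound holds for $g'$. By (3.15), $S_n(1,g_h;x)=O_P(n^{\epsilon/2}r_n)$. With $\epsilon=1/10$, we have $hn^{\epsilon/2}\to0$. $\square$

REMARK 3.1. The condition $\sqrt n\,h\to\infty$ only says that the number of observations in the window tends to infinity. The choice $h\asymp n^{-1/10}$ gives the rate $n^{-1/5}$. Under (iii), with $h=o(n^{-1/10})$ and $\sigma_W>0$, the usual interval

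$$\widehat f(x)\pm z\,\widehat\sigma\|K\|_2\Big\{h\sum_tK_h(X_t-x)\Big\}^{-1/2},$$

where $z$ is a normal quantile, has the nominal coverage in the limit. It needs no instrument, no correction for endogeneity and no estimate of a long-run variance.

**4. Smoothness and periodicity.** We now show that B3 is easy to check, and then determine what remains true without it.

4.1. *A sufficient condition.* Let $O$ denote the collection $\{V_t:t\le0\text{ or }t>m\}$. The criterion below is related to the conditional Cramér condition of Götze and Hipp [6]. Unlike theirs, it is not accompanied by an approximate Markov property.

LEMMA 4.1. *Let $\{V_t\}$ be ergodic. Suppose that, for some $m$, the conditional law of $X_m$ given $O$ is, with positive probability, not singular with respect to Lebesgue measure. Then B3(i) holds.*

PROOF. Take the Lebesgue decomposition of the law of $(O,X_m)$ with respect to $\mathbb P_O\otimes\mathrm{Leb}$. It gives an event $E$ with $\mathbb P(E)>0$ such that $\mathbb P(E\cap\{(O,X_m)\in\cdot\})$ is absolutely continuous. The same is then true for every event $E'\subset E$. By the Riemann–Lebesgue lemma and dominated convergence,

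$$\mathbb E\big|\mathbb E(1_{E'}e^{i\lambda X_m}\mid O)\big|\to0\qquad(\lambda\to\infty). \tag{4.1}$$

For $0\le j\le n-m$, let $E^j=T^{-j}E\setminus\bigcup_{0\le i<j}T^{-i}E$. In (2.2), the variables $A$ and $A'$ and all increments with indices outside $(j,j+m]$ are functions of $O\circ T^j$. So, by (4.1), $\mathbb E\{1_{E^j}Ae^{i\lambda X_n}A'\}\to0$, uniformly in $A$ and $A'$. Hence

$$\limsup_{\lambda\to\infty}\gamma_n(\lambda)\le1-\mathbb P\Big(\bigcup_{j=0}^{n-m}T^{-j}E\Big).$$

By ergodicity, the right-hand side tends to zero as $n\to\infty$. $\square$

In each example below, $X_t$ has a density, so B3(ii) holds. The error may be any functional of $\{V_t\}$ that satisfies B2.

EXAMPLE 4.1 (Latent regimes and stochastic volatility). Let $V_t=(\xi_t,\varepsilon_t)$, where $\{\xi_t\}$ is any stationary, strongly mixing sequence and $\{\varepsilon_t\}$ is an independent i.i.d. sequence with a density. Let $e_t=\mu(\xi_t)+s(\xi_t)\varepsilon_t$ with $s>0$. Given $O$ and $\xi_1$, the variable $e_1$ has a density. Lemma 4.1 applies with $m=1$.

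EXAMPLE 4.2 (Nonlinear short-run dynamics). Let $\{V_t\}$ be a stationary, ergodic Markov chain in $\mathbb R^d$ with transition density $p$, and let $e_t$ be its first coordinate. A threshold vector autoregression for $(e_t,W_t)$ whose noise has a density is an instance. Given $O$, with $m=1$, the vector $V_1$ has a density proportional to $p(V_0,\cdot)p(\cdot,V_2)$, so Lemma 4.1 applies. Here $\{X_t\}$ need not be Markov, and $W_t$ may feed back into later increments.

EXAMPLE 4.3 (GARCH increments). Let $e_t=s_t\varepsilon_t$ and $s_t^2=\theta_0+\theta_1e_{t-1}^2+\theta_2s_{t-1}^2$, with i.i.d. standard normal $\varepsilon_t$, positive parameters and $\theta_1+\theta_2<1$. Then $V_t=(\varepsilon_t,s_t)$ is geometrically mixing [1]. Since $\mathbb E(\theta_1\varepsilon_0^2+\theta_2)^{q/2}<1$ for $q$ close to two, B1 holds.

Take $m=2$. The $\sigma$-field of $O$ is generated by the past, the variable $\theta_2e_1^2+e_2^2$ and the independent innovations $\varepsilon_3,\varepsilon_4,\dots$. Given the past, $(e_1,e_2)$ has a density. So does $(e_1+e_2,\theta_2e_1^2+e_2^2)$, because this map has a nonzero Jacobian almost everywhere. Lemma 4.1 applies again.

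4.2. *A necessary and sufficient condition for consistency.* A resonance with $\omega=1$ means that $U_0e^{i\lambda X_t}=U_t$. That is, after a random translation, $\{X_t\}$ is stationary modulo $2\pi/|\lambda|$, jointly with $\{V_t\}$. The example in Section 1 has this form, with $V_t=(e_t,\Theta+X_t\bmod2\pi)$. It also shows why $\gamma_n$ must be defined from all of $\{V_t\}$, and not from the increments alone.

THEOREM 4.1. *Assume only B0 and B1. The following are equivalent.*

(i) *There is no resonance with $\omega=1$.*

(ii) *For every integrable $W$ with mean zero and every $x$, there is a sequence $h_n\to0$ such that $\widehat f(x)\xrightarrow Pf(x)$ for all continuous $f$.*

*If* (i) *fails, then* (ii) *fails for a bounded $W$ such that $\{(V_t,W_t)\}$ has the same mixing coefficients as $\{V_t\}$.*

PROOF. Suppose that (i) fails, and let $W=\operatorname{Re}(U-\mathbb EU)$. By Lemma 3.1, adjoining $W_t$ to $V_t$ does not change the mixing coefficients. We have $W_t=\psi(X_t)$, where

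$$\psi(y)=\operatorname{Re}(U_0e^{i\lambda y}-\mathbb EU).$$

This function is continuous and never constant, so $\mathbb P(\psi(x)\ne0)>0$ for some rational $x$. When $h\to0$, either the window is empty and $\widehat f(x)=0$, or $\widehat f(x)=f(x)+\psi(x)+o(1)$. Hence $\widehat f(x)$ is inconsistent whenever $f(x)\ne0$.

Now assume (i). By (3.3) and Lemma 3.1, there are no resonances near zero. After rescaling $\{X_t\}$, there are none in $[-1,1]$. The proofs of (3.5) and (3.8) then apply for $|\lambda|\le1$.

Fix a bounded local $Y$. We claim that, for closed intervals $I$ of length one,

$$\sup_{n,I}n^{-3/2}\int_I\mathbb E|\zeta_n|^2d\lambda<\infty,\qquad n^{-3/2}\int_I\mathbb E|\zeta_n|^2d\lambda\to0\ \text{ if }\mathbb EY=0\text{ or }0\notin I. \tag{4.2}$$

The function $\varphi(\lambda)=(1-|\lambda|)_+$ has a nonnegative Fourier transform. Expanding the square therefore gives, for every $\mu$,

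$$\int\varphi(\lambda-\mu)|\zeta_n(\lambda)|^2d\lambda\le\|Y\|_\infty^2\int\varphi(\lambda)\Big|\sum_{t\le n}e^{i\lambda X_t}\Big|^2d\lambda .$$

The right-hand side has expectation $O(n^{3/2})$, as in the proof of (3.12). This proves the first claim.

By compactness, it suffices to prove the second claim in a neighborhood of each $\mu\in I$. If $\mu\ne0$ is not a resonance, then $\gamma_N\le\gamma_*$ near $\mu$ for some $N$. There, Lemma 3.4(i) gives $\mathbb E|\zeta_n|^2\le Cn^{5/4}$.

Otherwise, either $\mu$ is a resonance with $\omega\ne1$, or $\mu=0$ and $\mathbb EY=0$, in which case we put $U=\omega=1$. In both cases $\gamma_n(\mu+\cdot)=\gamma_n$. So Lemma 3.4(i) gives

$$n^{-2}\,\mathbb E|\zeta_n(\mu+z/\sqrt n)|^2\le C\min(1,|z|^{-3/2}),\qquad|z|\le\sqrt n .$$

For fixed $z$ and $m$, subadditivity and continuity in $\lambda$ give

$$\limsup_nn^{-1}\|\zeta_n(\mu+z/\sqrt n)\|_2\le m^{-1}\|\zeta_m(\mu)\|_2=m^{-1}\Big\|\sum_{t\le m}\omega^tY_tU_t\Big\|_2 .$$

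The last expression tends to zero as $m\to\infty$, because $T$ is mixing. Dominated convergence in $z$ completes the proof of (4.2).

By (3.2), (3.9) and (4.2), the bound (3.12) now holds with right-hand side $C(1+h^{-1})n^{3/2}$. Fix $h\le1$. Lemma 3.6, (3.15) and (3.16) then remain valid, with constants depending on $h$. Next, sum (4.2) over unit intervals, using (3.9), the bound $|\tilde K(\rho\lambda)|\le C/(\rho|\lambda|)$ and dominated convergence. This gives (3.18) with $o(n^{3/2})$ in place of $n/h$. It also gives $\max_{k\le2n}[\![S_k(Y,g_h)]\!]^2=o(n^{3/2})$ for bounded, local, centered $Y$.

The argument after (3.18) applies to both of these fields. For the second, the oscillation of $S_k(Y,g_h)$ is bounded by the increase of $\|Y\|_\infty S_k(1,|g|_h)$, and the result replaces the use of (3.17). So the conclusions of Theorem 3.2 hold for each fixed $h\le1$.

In particular, for fixed $h$, the window is nonempty with probability tending to one, and $S_n(W,K_h;x)/S_n(1,K_h;x)\xrightarrow P0$. Both statements persist if $h_n\to0$ sufficiently slowly. This proves (ii). $\square$

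**5. Some final remarks.** KMT named the removal of their restrictions on the error in the dependent case as an open problem of particular interest. For integrated regressors, Theorem 3.4 removes them, together with the Markov assumption. The vanishing of the generalized conditional mean of the error, which is a hypothesis in KMT, corresponds here to a conclusion, Theorem 3.2. The theorem needs moments of some order above two, whereas KMT need at least eight for unbounded errors even in the independent case. KMT also mention the sine function when they ask which transformations of a nonstationary series can be stationary. Theorem 4.1 shows that, for estimation under B1, periodicity is the only exception.

The closest earlier results are those of Wang and Phillips [24, 25], who obtain (1.3) with endogenous errors and a regressor driven by a linear process. The underlying local time theory is due to Park and Phillips [16], Jeganathan [10] and Wang and Phillips [23], among others. Uniform rates are given by Duffy [4]. The general theorem in [23] assumes uniform control of the conditional densities of normalized sums. Estimates of this local limit type are usually derived from independence or from a Markov property (cf. [15]), and we do not use them. In recent work such as [22], the errors may have nonlinear GARCH volatility, but the regressor in the cointegration model is still a sum of a linear process.

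Our theorem does not contain all of these results. It does not cover long memory or near-integrated regressors, linear processes that fail to be mixing, or null recurrent chains with nonstationary increments. Simultaneous confidence bands under B1 would need bounds of higher order than those in Theorem 3.1, and we leave them open.

## APPENDIX A

The following inequality is the dyadic argument of Peligrad, Utev and Wu [17], under a condition of Maxwell–Woodroofe type [13]. We include the proof because we need it in integrated form. Here $[\![\cdot]\!]$ denotes the norm of $L^2(\mathbb P\otimes\mu)$, where $\mu$ is any $\sigma$-finite measure on the parameter $y$.

LEMMA A.1. *Let $S_t=S_t(y)$, with $S_0=0$, be adapted to a filtration $\{\mathcal G_t\}$. Suppose that*

$$[\![\mathbb E(S_{t+m}-S_t\mid\mathcal G_t)]\!]\le Dm^{1/2-\kappa}$$

*for all $t\ge0$ and all powers of two $m$. Put $P_j^m=\mathbb E(S_{(j+1)m}-S_{jm}\mid\mathcal G_{jm})$ and $N_k^m=\sum_{0\le j<k}P_j^m$. Then, for such $m$,*

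$$\Big[\!\!\Big[\max_{km\le n}|N_k^m|\Big]\!\!\Big]\le C_\kappa D\sqrt n\,m^{-\kappa}.$$

*If also $[\![S_{t+1}-S_t]\!]\le D$ for all $t$, then $[\![\max_{k\le n}|S_k|]\!]\le C_\kappa D\sqrt n$.*

PROOF. Denote the left-hand side of the displayed conclusion by $w(m)$. For each $y$,

$$N_{2k}^m-N_k^{2m}=\sum_{j<k}\{P_{2j+1}^m-\mathbb E(P_{2j+1}^m\mid\mathcal G_{2jm})\}$$

is a martingale in $k$. Apply Doob's inequality and integrate in $y$. The maximum over $2km\le n$ then has norm at most $2D\sqrt n\,m^{-\kappa}$. An odd index adds at most $\max_{(j+1)m\le n}|P_j^m|$, whose norm is at most $D\sqrt n\,m^{-\kappa}$. Thus

$$w(m)\le w(2m)+3D\sqrt n\,m^{-\kappa}.$$

Since $w(m)=0$ for $m>n$, the first assertion follows. For the second, apply Doob's inequality to the martingale $S_k-N_k^1$. $\square$

## APPENDIX B

The quadratic variation in Section 3.7 converges only in distribution, so the classical martingale central limit theorem does not apply. Wang [21] gives general results for this situation. We prove the version we need with McLeish's product martingale [14]. The key fact is that $L$ grows only on a set of Lebesgue measure zero.

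LEMMA B.1. *Assume B1. For each $n$, let $D_1,\dots,D_n$ be real martingale differences with $|D_t|\le d_n\to0$. Suppose that their filtration satisfies*

$$\mathcal F_{-\infty}^t\subset\mathcal H_t\subset\sigma(\tau)\vee\mathcal F_{-\infty}^{t+p_n},$$

*where $p_n=o(n)$ and $\tau=\tau_n$ is independent of $\{V_t\}$. Let $Q_n(u)=\sum_{t\le nu}D_t^2$. If $(\mathbb B_n,Q_n)\Rightarrow(\mathbb B,vL)$, then*

$$\Big(\mathbb B_n,\sum_{t\le n}D_t\Big)\Rightarrow\big(\mathbb B,\{vL(1)\}^{1/2}\mathcal Z\big),$$

*with $\mathcal Z$ standard normal and independent of $\mathbb B$.*

PROOF. Fix $\theta\in\mathbb R$ and $R>1$. The process

$$\mathcal E_n(u)=\prod_{t\le nu}\Big\{1+i\theta D_t\,1\Big(\sum_{s<t}D_s^2\le R\Big)\Big\}$$

is a martingale, bounded by a constant that does not depend on $n$.

Let $F_n=\exp\{i\sum_j\vartheta_j\mathbb B_n(u_j)\}$, with finitely many dyadic rationals $u_j$. Let $k$ be a large power of two, and let $\Delta_l$ denote the increment over $((l-1)/k,l/k]$. Then $F_n=\prod_{l=1}^kF_{nl}$, where $F_{nl}=\exp(ic_l\Delta_l\mathbb B_n)$ and $|c_l|\le\sum_j|\vartheta_j|$.

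Deleting the first $p_n+\lceil\sqrt n\rceil$ increments from $F_{n,l+1}$ changes it by $o(1)$ in $L^1$. So (2.1), applied conditionally on $\tau$, gives

$$\mathbb E(F_n\Delta_l\mathcal E_n)=\mathbb E(F_{n1}\cdots F_{nl}\,\Delta_l\mathcal E_n)\ \mathbb E(F_{n,l+1}\cdots F_{nk})+o(1).$$

By the martingale property, $F_{nl}$ may be replaced by $F_{nl}-1$ on the right. Summing over $l$,

$$|\mathbb E\,F_n\{\mathcal E_n(1)-1\}|\le\sum_l\mathbb E|\Delta_l\mathcal E_n||F_{nl}-1|+o(1).$$

On $\{\Delta_lQ_n<\delta\}$, the increment $\Delta_l\mathcal E_n$ is unchanged if we stop it when $Q_n$ has grown by $\delta$. The stopped increment has second moment at most $C(\delta+d_n^2)$. On the complement, we use the Cauchy–Schwarz inequality and $\sum_l\mathbb E|\Delta_l\mathcal E_n|^2\le C$. The last sum is thus at most

$$Ck(\delta+d_n^2)^{1/2}+C\Big\{\sum_l\mathbb E|F_{nl}-1|^2\,1(\Delta_lQ_n\ge\delta)\Big\}^{1/2}.$$

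Let $n\to\infty$, using the portmanteau theorem, and then let $\delta\to0$. We obtain the bound

$$C\Big\{\sum_l\mathbb E(\Delta_l\mathbb B)^2\,1(\Delta_lL>0)\Big\}^{1/2}\le C\Big\{\frac1k\sum_{l=1}^k\mathbb P(\Delta_lL>0)^{1/2}\Big\}^{1/2}.$$

The probability that $\mathbb B$ vanishes somewhere in the $l$th interval is at most $Cl^{-1/2}$. So the bound tends to zero as $k\to\infty$. It follows that every subsequential limit $(\mathbb B,vL,\mathcal E)$ of $(\mathbb B_n,Q_n,\mathcal E_n(1))$ satisfies $\mathbb E(\mathcal E\mid\mathbb B)=1$.

On $\{Q_n(1)\le R\}$, expansion of the logarithm gives

$$\exp\Big(i\theta\sum_{t\le n}D_t\Big)=\mathcal E_n(1)\,e^{-\theta^2Q_n(1)/2}+O(d_n).$$

Let $\chi$ be continuous with values in $[0,1]$, equal to one on $[0,R-1]$ and zero beyond $R$. For every bounded continuous $\Phi$, we conclude that

$$\mathbb E\Big\{\Phi(\mathbb B_n)\chi(Q_n(1))\exp\Big(i\theta\sum_{t\le n}D_t\Big)\Big\}\to\mathbb E\big\{\Phi(\mathbb B)\chi(vL(1))\,e^{-\theta^2vL(1)/2}\big\}.$$

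Since $\{Q_n(1)\}$ is tight, letting $R\to\infty$ completes the proof. $\square$
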